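\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The discrete $L_{p}$ Minkowski problem for $0<p<1$]{A short solution of the $L_{p}$ Minkowski problem for polytopes for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Zhu's characterization of the $L_{p}$ surface area measures of polytopes for $0<p<1$. The usual min-max problem is replaced by a single minimization, in which the position of the origin appears as a Lagrange multiplier.
\end{abstract}

\maketitle

\section{Introduction}

We work in $\mathbb{R}^{n}$, with unit sphere $S^{n-1}$ and origin $o$. Let $K$ be a \emph{convex body}, that is, a compact convex set with interior points. Its \emph{surface area measure} $S_{K}$ assigns to a Borel set $\omega\subset S^{n-1}$ the $(n-1)$-dimensional measure of the set of boundary points of $K$ having an outer normal in $\omega$. The classical Minkowski problem asks which measures arise in this way. It was answered by Minkowski \cite{MIN} for polytopes, and by Aleksandrov and by Fenchel and Jessen in general (see \cite{SCH}).

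If $o$ is interior to $K$ and $h_{K}(u)=\max_{x\in K}x\cdot u$, then the \emph{$L_{p}$ surface area measure} of $K$ is given by
$$
dS_{p}(K,\cdot)=h_{K}^{1-p}\,dS_{K}.
$$
This measure and the following question go back to Lutwak \cite{LUT}.

\medskip
\noindent\textbf{$L_{p}$ Minkowski problem:} Given $p$, characterize the finite Borel measures on $S^{n-1}$ that have the form $S_{p}(K,\cdot)$.
\medskip

For $p>1$ we refer to Lutwak \cite{LUT}, Chou and Wang \cite{CW}, and Hug, et al. \cite{HLYZ}. For $0<p<1$, even measures were treated by Haberl, et al. \cite{HAB}, and general measures by Chen, Li and Zhu \cite{CLZ} and Bianchi, et al. \cite{BBCY}; the results for general measures allow the origin to lie on the boundary of the solution. An approach by curvature flows is due to B\"{o}r\"{o}czky and Guan \cite{BG}, and Orlicz versions are due to Wu, Xi and Leng \cite{WXL} and Jian and Lu \cite{JL}. For recent work on discrete measures with $p<0$, see Shan \cite{SHA}.

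By a \emph{polytope} we mean a convex body that is an intersection of finitely many closed half-spaces, and by a \emph{discrete measure} a finite positive measure with finite support. Suppose that $o$ is interior to a polytope $P$, and that the facets of $P$ have outer unit normals $u_{k}$, areas $a_{k}$ and distances $h_{k}$ from $o$. Then
\begin{equation}\label{Sp}
S_{p}(P,\cdot)=\sum_{k}h_{k}^{1-p}a_{k}\delta_{u_{k}}.
\end{equation}

Our purpose is to give a simple proof of the following theorem of Zhu \cite{ZHU}.

\medskip
\noindent\textbf{Theorem.} \emph{Let $0<p<1$. A discrete measure $\mu$ on $S^{n-1}$ equals $S_{p}(P,\cdot)$ for some polytope $P$ with the origin in its interior if and only if no closed hemisphere contains the support of $\mu$.}
\medskip

For $\mu=\sum_{k}\alpha_{k}\delta_{u_{k}}$, Zhu minimizes
\begin{equation}\label{minmax}
\max_{\xi\in P}\sum_{k}\alpha_{k}(h_{P}(u_{k})-\xi\cdot u_{k})^{p}
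\end{equation}
over polytopes of unit volume with facet normals among the $u_{k}$. He shows that the maximizing point is unique, is interior to $P$, and depends continuously on $P$. A truncation argument then shows that no facet of the minimizer is missing, and the inverse function theorem gives the differentiability of the maximizing point. A similar study of an optimal center is carried out in \cite[Section 3]{BBCY}.

Our proof needs none of these steps. We minimize one explicit function of two vectors: a vector $h$ that defines the polytope, and a vector $b$ of candidate facet areas. Differentiating in $b$ gives $h_{k}^{1-p}b_{k}=\alpha_{k}$ after a translation. Differentiating in $h$ shows that $b$ is proportional to the vector of true facet areas. These two equations solve the problem, and they also show that the origin is interior and that every facet is present. The one geometric ingredient is the first variation of volume, which we prove. Neither Minkowski's existence theorem nor the Brunn--Minkowski inequality is used.

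The ideas have the following sources. The variation in $h$ is the classical argument for Minkowski's theorem (see \cite[Section 8.2]{SCH}), and we allow redundant half-spaces as in \cite{HLYZ}. Our function comes from \eqref{minmax} by writing the concave function $t^{p}$ as the infimum of its tangent lines, a standard device of nonconvex duality (see Toland \cite{TOL}). The closest geometric work known to us is that of Ivaki \cite{IVA}, which builds on the curvature images studied by Petty and Lutwak. He alternately solves the classical Minkowski problem and recenters the solution, and for $0<p<1$ he obtains existence for even, positive, continuous densities. The second sum in \eqref{Phi} below is a discrete form of his functional $\Omega_{p}^{\varphi}$. What appears to be new is the joint minimization in $h$ and $b$, with the origin recovered as a multiplier.

Section 2 fixes the notation and computes the derivative of volume. Section 3 introduces the extremal problem and shows that it has a solution. The Theorem is proved in Section 4.

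\section{Preliminaries}

In Sections 2 and 3, $u_{1},\dots,u_{N}$ are distinct unit vectors that lie in no closed hemisphere. Inequalities between vectors of $\mathbb{R}^{N}$ are understood coordinatewise. For $x\in\mathbb{R}^{n}$ and $h\in\mathbb{R}^{N}$, put
$$
Ux=(x\cdot u_{1},\dots,x\cdot u_{N}),\qquad P(h)=\{x\in\mathbb{R}^{n}:Ux\leq h\}.
$$
Then $P(h-U\xi)=P(h)-\xi$, and $P(th)=tP(h)$ for $t>0$. The origin belongs to $P(h)$ exactly when $h\geq0$, and is interior to $P(h)$ exactly when $h>0$.

Let $V(h)$ be the volume of $P(h)$, and let $a_{k}(h)$ be the $(n-1)$-dimensional measure of $P(h)\cap H_{k}$, where $H_{k}=\{x:x\cdot u_{k}=h_{k}\}$. We do not assume that $H_{k}$ meets $P(h)$.

The function $v\mapsto\max_{k}v\cdot u_{k}$ has a positive minimum $c$ on $S^{n-1}$, so $c|x|\leq\max_{k}h_{k}$ for $x\in P(h)$. Thus $P(h)$ is bounded, locally uniformly in $h$. As $g\to h$, the indicator function of $P(g)$ tends to that of $P(h)$ outside $H_{1}\cup\dots\cup H_{N}$. By dominated convergence, $V$ is continuous.

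The next lemma is well known (see, e.g., \cite[Lemma 3.2]{HLYZ}).

\begin{lemma}\label{volume}
If $h>0$, then $\dfrac{\partial V}{\partial h_{k}}(h)=a_{k}(h)$ for $k=1,\dots,N$.
\end{lemma}

\begin{proof}
Let $e_{k}$ be the $k$th coordinate vector of $\mathbb{R}^{N}$. Slicing parallel to $H_{k}$ gives
$$
V(h+te_{k})-V(h)=\int_{0}^{t}A(s)\,ds,
$$
where $A(s)$ is the $(n-1)$-dimensional measure of
$$
D_{s}=\{y\in H_{k}:(y+su_{k})\cdot u_{i}\leq h_{i}\text{ for all }i\neq k\}.
$$
These sets are uniformly bounded for $|s|\leq1$. As $s\to0$, the indicator function of $D_{s}$ tends to that of $D_{0}$ at each point of $H_{k}$ that lies on no other $H_{i}$. Almost every point of $H_{k}$ is of this kind, because $h>0$ and the $u_{i}$ are distinct, so that the hyperplanes $H_{i}$ are distinct. Hence $A(s)\to A(0)=a_{k}(h)$.
\end{proof}

The candidate facet areas will range over
$$
\mathcal{B}=\Big\{b\in\mathbb{R}^{N}:b>0,\ \sum_{k=1}^{N}b_{k}u_{k}=o\Big\}.
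$$
Since $b\cdot Ux=x\cdot\sum_{k}b_{k}u_{k}$, this is a relatively open subset of the subspace $(U\mathbb{R}^{n})^{\perp}$. It is not empty. Indeed, the convex cone generated by the $u_{k}$ lies in no half-space and is therefore $\mathbb{R}^{n}$. So $-\sum_{k}u_{k}=\sum_{k}c_{k}u_{k}$ with all $c_{k}\geq0$, and $(1+c_{1},\dots,1+c_{N})\in\mathcal{B}$.

\section{An extremal problem for the $L_{p}$ Minkowski problem}

Fix $0<p<1$ and $\alpha_{1},\dots,\alpha_{N}>0$. For $h\in\mathbb{R}^{N}$ and $b\in\mathcal{B}$, let
\begin{equation}\label{Phi}
\Phi(h,b)=\sum_{k=1}^{N}b_{k}h_{k}+\frac{1-p}{p}\sum_{k=1}^{N}\alpha_{k}\Big(\frac{\alpha_{k}}{b_{k}}\Big)^{\frac{p}{1-p}},
\end{equation}
and consider the problem
\begin{equation}\label{problem}
\inf\{\Phi(h,b):V(h)=1,\ b\in\mathcal{B}\}.
\end{equation}
Admissible pairs exist, since $\mathcal{B}\neq\emptyset$ and any $h>0$ can be rescaled so that $V(h)=1$. By \emph{translating} we mean replacing $h$ by $h-U\xi$ for some $\xi\in\mathbb{R}^{n}$. This does not change $V(h)$, and it does not change $\Phi(h,b)$ because $b\cdot U\xi=0$.

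\begin{lemma}\label{existence}
The infimum in \eqref{problem} is attained.
\end{lemma}

\begin{proof}
Take a minimizing sequence $(h^{j},b^{j})$, with $\Phi(h^{j},b^{j})\leq M$ for all $j$. Translating each $h^{j}$, we may assume that $h^{j}\geq0$. All $2N$ terms of \eqref{Phi} are then nonnegative, so each is at most $M$. The terms of the second sum give an $\varepsilon>0$ such that $b^{j}_{k}\geq\varepsilon$ for all $j$ and $k$. The terms of the first sum then give $0\leq h^{j}_{k}\leq M/\varepsilon$. Passing to a subsequence, we have $h^{j}\to h$ with $V(h)=1$.

Now translate $h$ and all the $h^{j}$ using one interior point $\xi$ of $P(h)$. Then $h>0$, and $h^{j}\geq h/2$ for large $j$. For these $j$ the terms of \eqref{Phi} are again nonnegative, so $\varepsilon\leq b^{j}_{k}\leq2M/h_{k}$. Along a further subsequence, $b^{j}\to b\in\mathcal{B}$. By the continuity of $\Phi$, the pair $(h,b)$ is a minimizer.
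\end{proof}

\section{The $L_{p}$ Minkowski problem for polytopes with $0<p<1$}

The condition in the Theorem is necessary. By \eqref{Sp}, the support of $S_{p}(P,\cdot)$ is the set of facet normals of $P$. If all of them lay in a hemisphere $\{u:u\cdot v\leq0\}$ with $v\neq o$, then $P$ would contain the ray $\{tv:t\geq0\}$, which is impossible. Sufficiency is the following statement.

\begin{theorem}
Let $0<p<1$ and $\alpha_{1},\dots,\alpha_{N}>0$, and let $u_{1},\dots,u_{N}$ be distinct unit vectors that lie in no closed hemisphere. Then some polytope $P_{0}$ with the origin in its interior satisfies
$$
S_{p}(P_{0},\cdot)=\sum_{k=1}^{N}\alpha_{k}\delta_{u_{k}}.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{existence}, problem \eqref{problem} has a minimizer $(h,b)$.

We first vary $b$. Since $\mathcal{B}$ is open in $(U\mathbb{R}^{n})^{\perp}$, the gradient of \eqref{Phi} with respect to $b$ lies in $U\mathbb{R}^{n}$. That is, for some $\xi\in\mathbb{R}^{n}$,
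\begin{equation}\label{multiplier}
h_{k}-\Big(\frac{\alpha_{k}}{b_{k}}\Big)^{\frac{1}{1-p}}=\xi\cdot u_{k},\qquad k=1,\dots,N.
\end{equation}
Replace $h$ by $h-U\xi$. The pair $(h,b)$ is still a minimizer, and now
\begin{equation}\label{first}
h_{k}>0\quad\text{and}\quad h_{k}^{1-p}b_{k}=\alpha_{k},\qquad k=1,\dots,N.
\end{equation}

We next vary $h$. For every $g\in\mathbb{R}^{N}$ with $g>0$, the pair $(V(g)^{-1/n}g,\,b)$ is admissible in \eqref{problem}. Hence
$$
b\cdot g-(b\cdot h)V(g)^{1/n}\geq0,
$$
with equality at $g=h$. The partial derivatives of the left side exist at $h$ by Lemma \ref{volume}, so they vanish there. With $\lambda=(b\cdot h)/n>0$, this says that
\begin{equation}\label{second}
b_{k}=\lambda a_{k}(h),\qquad k=1,\dots,N.
\end{equation}

In particular every $a_{k}(h)$ is positive, so the facets of $P(h)$ have the normals $u_{1},\dots,u_{N}$ and the distances $h_{1},\dots,h_{N}$ from the interior point $o$. By \eqref{Sp}, \eqref{first} and \eqref{second},
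$$
\lambda S_{p}(P(h),\cdot)=\sum_{k=1}^{N}\alpha_{k}\delta_{u_{k}}.
$$
Since $S_{p}(tP,\cdot)=t^{n-p}S_{p}(P,\cdot)$ for $t>0$, we may take $P_{0}=\lambda^{\frac{1}{n-p}}P(h)$.
\end{proof}

\noindent\textbf{Remark.} The link with Zhu's functional \eqref{minmax}, which was not needed above, is as follows. For $\xi\in P(h)$ and $b\in\mathcal{B}$, the arithmetic-geometric mean inequality with weights $p$ and $1-p$ gives
$$
p\,\Phi(h,b)=p\,\Phi(h-U\xi,b)\geq\sum_{k=1}^{N}\alpha_{k}(h_{k}-\xi\cdot u_{k})^{p},
$$
with equality exactly when \eqref{multiplier} holds. Thus the multiplier in \eqref{multiplier} is the point at which the maximum in \eqref{minmax} is attained for the minimizing polytope.

\end{document}
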